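\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{keylemma}{Key Lemma}
\numberwithin{equation}{section}

\newcommand{\partn}[1]{{\smallskip\noindent\textbf{#1.}}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\newcommand\sd{\sqrt{\delta}}
\newcommand\hI{\widehat{I}}
\newcommand\hb{\widehat{b}}

\begin{document}

\title[Shadowing in the logistic family]{The Hammel--Yorke--Grebogi shadowing conjecture for the logistic family.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for how long an orbit of a real quadratic map, computed with errors of size~$\delta$, stays close to a true orbit.
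For every Collet--Eckmann map, and hence for almost every non-hyperbolic parameter, a typical pseudo-orbit is shadowed within~$\sd$ during a time of order~$1/\sd$.
This is the law conjectured by Hammel, Yorke and Grebogi in 1987.

We also find the limit distribution of the shadowing time.
For independent errors it is exponential, with an explicit rate.
No assumption is made on the recurrence of the critical point.
\end{abstract}

\maketitle

\section{Introduction}
We consider the real quadratic maps $f(x) = a - x^2$, with $a \in (1,2)$.
Up to an affine change of coordinates, these are the logistic maps $x \mapsto px(1-x)$ with $a = p^2/4 - p/2$.
When $f$ is chaotic, a computed orbit separates exponentially fast from the true orbit with the same initial point.
It may nevertheless stay close to some other true orbit, and the question is for how long.

Hammel, Yorke and Grebogi verified by computer that a particular numerical orbit of a logistic map is shadowed for millions of iterates.
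They conjectured that, for a typical chaotic map, a typical orbit computed with errors of size~$\delta$ is shadowed within~$\sd$ for about $1/\sd$ iterates~\cite{HYG1,HYG2}.
In other words, a computation with $2M$ digits should be correct to $M$ digits for $10^M$ steps.
We prove this for the logistic family, with errors that are independent of the initial point.
The conjecture was also made for dissipative maps of the plane, which we do not treat.

\subsection{Pseudo-orbits and the Collet--Eckmann condition.}
Put $\beta = (1 + \sqrt{1+4a})/2$, fix $b \in (a, \beta)$ and put $I = [-b,b]$.
The map~$f$ sends $I$ into its interior.
An \emph{error sequence of size $\delta$} is a real sequence $\xi = (\xi_n)_{n \ge 0}$ with $|\xi_n| \le \delta$.
The corresponding \emph{$\delta$-pseudo-orbit} of a point $x$ is given by
$$
x_0 = x, \qquad x_{n+1} = f(x_n) + \xi_n.
$$
Its \emph{shadowing time} with accuracy $\e > 0$ is
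$$
T_\e(x,\xi) = \sup \Big\{ N \ge 0 \ \Big| \ \text{there is $y \in \R$ with } \max_{0 \le j \le N} |f^j(y) - x_j| \le \e \Big\}.
$$
Throughout the paper we assume that $f$ satisfies the \emph{Collet--Eckmann condition}: $|(f^n)'(a)|$ grows exponentially with $n$.
By a theorem of Avila and Moreira~\cite{AM}, this holds for Lebesgue almost every $a$ for which $f$ has no attracting cycle.

\subsection{The square root law.}
We denote the Lebesgue measure of a set $X \subset \R$ by $|X|$.

\begin{theoalph}\label{t:law}
There is $C > 0$ such that for every small $\delta > 0$, every error sequence $\xi$ of size $\delta$, every $\e \in (0, \sd]$ and every $N \ge 1$,
$$
|\{ x \in I \mid T_\e(x,\xi) < N \}| \le C N \delta/\e.
$$
\end{theoalph}

For $\e = \sd$ and $N \le t/\sd$ the exceptional set has measure at most $Ct$, which is the conjectured law.
The estimate is uniform in $\xi$, so it also holds for random errors with any joint distribution.

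\subsection{The distribution of the shadowing time.}
Let $\mu$ be the absolutely continuous invariant probability measure of $f$.
We will see that the limit
$$
h_0 = \lim_{r \to 0} \mu([-r,r])/2r
$$
exists and belongs to $(0, +\infty)$.
For an error sequence $\xi$ put
\begin{equation}\label{e:zeta}
\zeta_n = \sum_{k \ge 0} \frac{\xi_{n+k}}{(f^k)'(a)}, \qquad \zeta_n^+ = \max\{\zeta_n, 0\}.
\end{equation}
In the next two theorems $K_0 \ge 1$ is a constant depending only on $f$.

\begin{theoalph}\label{t:formula}
Suppose that $\mu$ is mixing, and let $K \ge K_0$ and $t > 0$.
Then, as $\delta \to 0$,
$$
\frac{|\{ x \in I \mid T_{K\sd}(x,\xi) \ge N \}|}{|I|}
= \exp \Big( -2h_0 \sum_{n < N} \sqrt{\zeta_n^+} \Big) + o(1),
$$
uniformly over all error sequences $\xi$ of size $\delta$ and all $N \le t/\sd$.
\end{theoalph}

For independent errors the mixing hypothesis is not needed.

\begin{theoalph}\label{t:exponential}
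Let $\omega = (\omega_n)_{n \ge 0}$ be independent and identically distributed random variables with values in $[-1,1]$, and put
$$
Z = \sum_{k \ge 0} \frac{\omega_k}{(f^k)'(a)}, \qquad \Gamma = 2h_0 \, \E \sqrt{Z^+}.
$$
Then almost surely, for every $K \ge K_0$ and $t > 0$,
$$
\lim_{\delta \to 0} \frac{|\{ x \in I \mid \sd \, T_{K\sd}(x,\delta\omega) \ge t \}|}{|I|} = e^{-\Gamma t}.
$$
\end{theoalph}

If $\omega_0$ has mean zero and positive variance, then so does $Z$, and $\Gamma > 0$.
Thus the time $1/\sd$ in the conjecture cannot be improved.

\subsection{Further results.}
The next result holds for every pseudo-orbit and for all time.
In particular it applies to rounding errors, which depend on the point being computed and are not covered by the previous theorems.

\begin{theoalph}\label{t:forever}
There are $K, L > 0$ such that the following hold for every small $\delta > 0$.
\begin{enumerate}
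\item[1.] Every $\delta$-pseudo-orbit of $f$ starting in $I$ stays forever within $K\sd$ of the $f$-orbit of some complex number.
\item[2.] Every $\delta$-pseudo-orbit of $x \mapsto a - L\delta - x^2$ starting in $I$ stays forever within $K\sd$ of the $f$-orbit of some real number.
\end{enumerate}
\end{theoalph}

\subsection{Strategy.}
We transfer to pseudo-orbits an idea used by Przytycki and Rivera-Letelier~\cite{PR} for the statistics of rational maps: backward contraction of complex pull-backs takes the place of any hypothesis on critical recurrence.
Our Key Lemma resembles another part of their work, in which pull-backs are separated into good and bad ones, and measures are estimated through a sum whose exponent is strictly smaller than the dimension.
Since our map changes at every step, we argue directly, without forming an induced Markov map.

In~\S\ref{s:contraction} we use backward contraction to show that the derivative along any orbit in the Julia set is exponentially large once its smallest factor is removed.
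In~\S\ref{s:shadowing} we deduce that every pseudo-orbit $(x_n)$ is shadowed within $O(\sd)$ by a \emph{complex} orbit $(y_n)$.
At each passage near the critical point this orbit satisfies
$$
y_n^2 = x_n^2 - \zeta_n + o(\delta).
$$
So, up to a small margin, real shadowing ends at the first $n$ with $x_n^2 < \zeta_n$.

It remains to estimate the probability of this event.
The Key Lemma in~\S\ref{s:key} bounds the density of $x_n$ near the critical point.
The bad pull-backs contribute at most half of the unknown bound~$M$, and the good ones contribute $O(M^\alpha)$ with $\alpha < 1$.
In~\S\ref{s:density} we find the asymptotic value of this density, and in~\S\ref{s:proofs} we prove the theorems.

\subsection{Notes and references.}
The methods of~\cite{HYG1,HYG2,CP} certify a given computed orbit, but do not predict how long a typical one can be certified.
Coven, Kan and Yorke proved the qualitative shadowing property for almost every tent map~\cite{CKY}.
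Tikhomirov showed that a $C^2$ diffeomorphism for which all pseudo-orbits are shadowed with exponents better than the conjectured ones is structurally stable~\cite{Ti1}.
He also found the typical shadowing time in a linear skew product model~\cite{Ti2}.
We know of no earlier proof of the square root law for typical quadratic maps, nor of the limit distribution for any of them.

Katok and Kifer~\cite{KK} shadowed pseudo-orbits avoiding a neighborhood of a non-recurrent critical point in order to prove stochastic stability; see~\cite{BV,Sh} for stochastic stability in the recurrent case.
Hitting time laws for unperturbed maps of this kind go back to~\cite{Co}.
Shadowing by a map with a slightly larger parameter, as in part~2 of Theorem~\ref{t:forever}, was studied in~\cite{NY,Hu}.

Several of our tools are known.
Lemma~\ref{l:BC} is a case of the backward contraction property of~\cite{RL} and~\cite[\S3]{PR}, and its proof uses the shrinking neighborhoods of~\cite{P,GS}.
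The decomposition of an orbit at its closest approaches is as in~\cite{LPS}.
Lemma~\ref{l:distortion} is a variant of distortion lemmas in~\cite{Ts,Sh}.
Inductive bounds for the measure of preimages of a critical neighborhood appear in~\cite{NvS,BRSS}.

\section{Preliminaries.}\label{s:preliminaries}
\subsection{Conventions.}
Fix $\hb \in (b, \beta)$ and put $\hI = [-\hb, \hb] \subset (-2,2)$.
For small~$\delta$, a $\delta$-pseudo-orbit starting in $I$, or in $\hI$, remains in that interval.
We denote by $g_n$ the polynomial $x \mapsto x_n$.
Constants, and the meaning of ``$\delta$ small'', never depend on $\xi$.

The critical point $0$ is not periodic.
By continuity this gives the following property.
\begin{enumerate}
\item[(R)] For every $\ell \ge 1$ there is $\eta > 0$ such that, along a complex orbit or an $\eta$-pseudo-orbit, distinct visits to $\overline{B(0,\eta)}$ are more than $\ell$ iterates apart.
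\end{enumerate}

\subsection{Pull-backs.}
A \emph{pull-back} of a ball $B \subset \C$ by $f^n$ is a connected component of $f^{-n}(B)$.
The Julia set $J$ of a Collet--Eckmann quadratic map consists of all points with bounded orbit, so $\hI \subset J \subset B(0,2)$.
By~\cite{GS,PRS} (see also~\cite[\S4]{PICM}), there are $\la_0 \in (1,2)$, $C_0 \ge 1$ and $r_0 \in (0,1)$ such that for every $n \ge 1$:
\begin{enumerate}
\item[(CE)] $|(f^n)'(a)| \ge \la_0^n/C_0$;
\item[(CE2)] $|(f^n)'(z)| \ge \la_0^n/C_0$ whenever $f^n(z) = 0$;
\item[(ES)] every pull-back by $f^n$ of a ball of radius $r_0$ centered in $J$ has diameter at most $\la_0^{-n}$.
\end{enumerate}
Fix $\la \in (1, \la_0)$ and put $\nu = \la^{1/2}$.

We use Koebe's theorem in the following form.
If $\phi$ is univalent on $B(0,R)$ and $|z|, |z'| \le sR$ with $s < 1$, then $|\phi'(z)/\phi'(z')| \le ((1+s)/(1-s))^4$.

\subsection{The invariant measure.}\label{ss:acip}
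We recall some classical facts~\cite{NvS,Ke,Le}; see also~\cite[\S5]{PICM}.
The map $f$ has a unique absolutely continuous invariant probability measure $\mu$.
Its support is a cycle of $q \ge 1$ intervals with disjoint interiors, on each of which $f^q$ is mixing.
One of them contains $0$ in its interior, and the density of $\mu$ is bounded away from zero on the support.
Almost every point of $\hI$ is eventually mapped into the support.

Consequently, for $\varphi \in L^1(\hI)$ and $r > 0$, the numbers $p_m(\varphi) = \int_{f^{-m}([-r,r])} \varphi \, dx$ satisfy
\begin{equation}\label{e:mixing}
p_{m+q}(\varphi) - p_m(\varphi) \to 0,
\qquad
\frac1q \sum_{i=0}^{q-1} p_{m+i}(\varphi) \to \mu([-r,r]) \int \varphi \, dx,
\end{equation}
as $m \to \infty$.

\section{Backward contraction and products along orbits.}\label{s:contraction}
For complex numbers $w_0, \ldots, w_m$ put
$$
\Pi(w_0, \ldots, w_m) = \max_{0 \le l \le m} \prod_{j \ne l} 2|w_j|.
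$$
This is the product of the numbers $|f'(w_j)|$ with a smallest one left out.
This section is devoted to the following estimate.

\begin{prop}\label{p:product}
There is $\kappa \in (0,1)$ such that every orbit $y_0, \ldots, y_m$ in $J$ satisfies $\Pi(y_0, \ldots, y_m) \ge \kappa \la^m$.
\end{prop}

We prove it in~\S\ref{ss:product}, after two lemmas.

\subsection{Pull-backs and returns.}
\begin{lemm}\label{l:BC}
For every small $R > 0$ and every $n \ge 1$, a pull-back $W$ of $B(0,R)$ by $f^n$ that contains $0$ is contained in $B(0,R/4)$.
\end{lemm}
\begin{proof}
We use induction on $n$.
For $1 \le k \le n$ put $R_k = (1 + 1/k)R$, and let $U_k$ be the pull-back of $B(0,R_k)$ by $f^k$ containing $f^{n-k}(W)$.
Let $k$ be the least integer with $0 \in U_k$.
Then $|f^k(0)| < 2R$, so $k$ is large when $R$ is small.

By minimality of $k$, the map $f^{k-1} : U_{k-1} \to B(0,R_{k-1})$ is univalent.
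Its inverse maps $B(0,R_k)$ onto $f(U_k)$, and $f^k(0)$ to $a$.
As $R_k/R_{k-1} = 1 - k^{-2}$, Koebe's theorem gives, for $w \in U_k$,
$$
|w|^2 = |f(w) - a| \le \frac{4R \cdot 16k^8}{|(f^{k-1})'(a)|} \le \frac{256 k^8 R^2}{|(f^k)'(a)|}.
$$
By (CE) this is less than $R^2/16$ when $R$ is small, so $U_k \subset B(0,R/4)$.
If $k = n$ we are done.
Otherwise $W$ lies in a pull-back of $B(0,R/4)$ by $f^{n-k}$, and the induction hypothesis applies.
\end{proof}

\begin{lemm}\label{l:return}
There is $R_0 > 0$ with the following property.
Let $y_0, \ldots, y_m$ be an orbit with $m \ge 1$, and put $R = \max\{|y_0|, |y_m|\}$.
If $R \le R_0$ and $|y_j| \ge R$ for $0 < j < m$, then
$$
2R \, |(f^{m-1})'(y_1)| \ge \la^m.
$$
\end{lemm}
\begin{proof}
Note that $R > 0$, and that $m$ is large when $R_0$ is small.
By Lemma~\ref{l:BC}, for $0 < j < m$ the pull-back of $B(0,2R)$ by $f^{m-j}$ containing $y_j$ does not contain~$0$.
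So $f^{m-1}$ has an inverse branch $\phi$ on $B(0,2R)$ with $\phi(y_m) = y_1$.
Its distortion on $\overline{B(0,R)}$ is at most $81$.

Put $X = R|(f^{m-1})'(y_1)|$ and choose $z$ with $f(z) = \phi(0)$.
Then
$$
|z|^2 \le |a - y_1| + |y_1 - \phi(0)| \le R^2 (1 + 81/X).
$$
Since $f^m(z) = 0$, property (CE2) gives
$$
\la_0^m/C_0 \le 2|z| \cdot 81X/R \le 162 \sqrt{X^2 + 81X} \le 162(X + 41).
$$
For large $m$ this implies $2X \ge \la^m$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:product}.}\label{ss:product}
By (ES) there is $r_1 \in (0,r_0)$ such that all pull-backs of balls of radius $r_1$ centered in $J$ have diameter less than $R_0$.
Along an orbit that stays outside $\overline{B(0,R_0)}$ these pull-backs are univalent.
So, by (ES) and Schwarz' Lemma, the product of $2|y_j|$ over $p$ consecutive indices with $|y_j| > R_0$ is at least $r_1\la^p$.

Let $i_0$ minimize $|y_j|$ over $0 \le j \le m$.
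Given $i_s < m$, let $i_{s+1}$ minimize $|y_j|$ over $i_s < j \le m$, provided this minimum is at most $R_0$; otherwise stop.
Lemma~\ref{l:return} gives
$$
\prod_{i_s < j \le i_{s+1}} 2|y_j| \ge \la^{i_{s+1} - i_s}.
$$
All the indices after the last $i_s$ satisfy $|y_j| > R_0$.
Hence $\prod_{j > i_0} 2|y_j| \ge r_1 \la^{m - i_0}$.

Lemma~\ref{l:return} allows either endpoint to be the larger one.
So the same construction to the left of $i_0$ gives $\prod_{j < i_0} 2|y_j| \ge r_1 \la^{i_0}$.
Take $\kappa = r_1^2$.
\qed

\subsection{Perturbed products.}
\begin{lemm}\label{l:comparison}
Let $K \ge 1$ and $c \in (0,1]$.
The following holds for small $\delta$.
Let $y_1, \ldots, y_m$ be an orbit in $J$, and let $w_j \in \C$ satisfy $|w_j - y_j| \le K\sd$ and $|w_j| \ge c|y_j|$.
Then for every $P \subset \{1, \ldots, m\}$,
$$
\prod_{j \in P} |w_j| \ge c \, \nu^{-m} \prod_{j \in P} |y_j|.
$$
\end{lemm}
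\begin{proof}
Choose $\ell$ with $c^{1/\ell} \ge \nu^{-1/2}$.
For small $\delta$ we have $|w_j| \ge \nu^{-1/2}|y_j|$ whenever $|y_j| > \delta^{1/4}$.
By (R) there are at most $1 + m/\ell$ other indices, and at each of them we lose at most a factor $c$.
\end{proof}

\section{Complex shadowing.}\label{s:shadowing}
In this section $(x_j)$ is a $\delta$-pseudo-orbit in $\hI$.
Its \emph{backward shadow from time~$N$} is the orbit $y_0, \ldots, y_N$ defined as follows: $y_N = x_N$, and $y_j$ is a complex preimage of $y_{j+1}$ nearest to $x_j$.
It is contained in $J$.

\begin{prop}\label{p:shadow}
There is $K_0 \ge 1$ such that for small $\delta$ every backward shadow satisfies $|y_j - x_j| \le K_0\sd$ for $0 \le j \le N$.
\end{prop}

After proving this in~\S\ref{ss:shadow}, we determine in~\S\ref{ss:real} when the shadow is real.

For any orbit $(y_j)$ put $e_j = y_j - x_j$ and $s_j = -(x_j + y_j)$.
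Then $s_je_j = x_j^2 - y_j^2 = \xi_j + e_{j+1}$.
So, if $n < k$ and $s_{n+1}, \ldots, s_{k-1}$ are non-zero,
\begin{equation}\label{e:telescope}
s_ne_n = x_n^2 - y_n^2 = \sum_{i=n}^{k-1} \frac{\xi_i}{s_{n+1} \cdots s_i} + \frac{e_k}{s_{n+1} \cdots s_{k-1}}.
\end{equation}

\subsection{Proof of Proposition~\ref{p:shadow}.}\label{ss:shadow}
The two preimages of $y_{j+1}$ are $\pm y_j$.
Therefore $|s_j| \ge |e_j|$, and since $2|y_j| \le |s_j| + |e_j|$, also $|s_j| \ge |y_j|$.
Put $C_1 = 4/(\kappa(1 - \nu^{-1}))$ and choose $A \ge 1$ with $C_1(1 + A) \le A^2$.
We prove by descending induction on $n$ that
$$
|e_n| \le A^2\sd, \quad \text{and that} \quad |e_n| \le A\sd \ \text{ if } \ |y_n| < \sd.
$$
As $e_N = 0$, let $n < N$.
Let $k$ be the least index in $(n,N)$ with $|y_k| < \sd$, and put $k = N$ if there is none.
Put $u = \max\{|y_n|, \sd\}$.

For $n \le i < k$, the smallest of $|y_n|, \ldots, |y_i|$ is either $|y_n|$ or at least $\sd$.
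In both cases Proposition~\ref{p:product} gives $\prod_{j=n+1}^i 2|y_j| \ge \kappa\la^{i-n}\sd/u$.
By the induction hypothesis Lemma~\ref{l:comparison} applies with $w_j = -s_j/2$, $K = A^2$ and $c = 1/2$.
Hence
$$
|s_{n+1} \cdots s_i| \ge \kappa\nu^{i-n}\sd/2u.
$$
If $k < N$, the smallest of $|y_n|, \ldots, |y_k|$ is at an endpoint, and both endpoints are at most~$u$.
The same two results give $|s_{n+1} \cdots s_{k-1}| \ge \kappa/4u$, and in this case $|e_k| \le A\sd$.
If $k = N$, then $e_k = 0$.
Thus~\eqref{e:telescope} yields
$$
|s_n||e_n| \le C_1(1 + A)u\sd \le A^2u\sd.
$$
If $|y_n| \ge \sd$, then $|s_n| \ge u$ and $|e_n| \le A^2\sd$.
Otherwise $|e_n|^2 \le |s_n||e_n| \le A^2\delta$.
This completes the induction, and any $K_0 \ge A^2$ will do.
\qed

\smallskip
We fix $K_0$ so that in addition
\begin{equation}\label{e:K0}
K_0^2 \ge 1 + \sum_{k \ge 0} |(f^k)'(a)|^{-1}.
\end{equation}

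\begin{coro}\label{c:product}
For each $\theta \in (0,1]$ there is $\kappa_1 > 0$ such that the following holds for small $\delta$.
If $|x_i| \ge \theta\sd/2$ for $j \le i < n$, then $\Pi(x_j, \ldots, x_n) \ge \kappa_1\nu^{n-j}$.
\end{coro}
\begin{proof}
The backward shadow from time $n$ satisfies $|y_i| \le (1 + 2K_0/\theta)|x_i|$ for $j \le i \le n$.
Apply Proposition~\ref{p:product}, and Lemma~\ref{l:comparison} with $w_i = x_i$.
\end{proof}

\subsection{Real shadows.}\label{ss:real}
If $y_{j+1}$ is real, then $y_j$ is real or purely imaginary.
In the second case $|e_j| \ge |x_j|$.
So for a backward shadow,
\begin{equation}\label{e:stay real}
y_{j+1} \in \R \ \text{ and } \ |x_j| > K_0\sd \quad \text{imply} \quad y_j \in \R.
\end{equation}

\begin{lemm}\label{l:far}
There is $C_2 \ge 2K_0$ such that the following holds for small $\delta$.
If $r \ge 2K_0\sd$ and $|x_j| \ge r$ for all $j < N$, then the backward shadow from time $N$ is real and satisfies $|e_j| \le C_2\delta/r$ for all $j \le N$.
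\end{lemm}
\begin{proof}
It is real by~\eqref{e:stay real}, and $|y_j| \ge r/2$ for $j < N$.
By Proposition~\ref{p:product} and Lemma~\ref{l:comparison}, for $n \le i < N$ we have $|s_n \cdots s_i| \ge \kappa r\nu^{i-n-1}/2$.
Now use~\eqref{e:telescope} with $k = N$.
\end{proof}

The next lemma applies to any orbit that follows the pseudo-orbit, not only to backward shadows.

\begin{lemm}\label{l:passage}
For $K \ge 1$ and $\gamma > 0$ there is $\ell \ge 1$ such that the following holds for small $\delta$.
Let $m \ge \ell$, and let $y_n, \ldots, y_{n+m}$ be an orbit in $J$ with $|e_j| \le K\sd$ for $n \le j \le n+m$.
If $|x_n| \le K\sd$, then
$$
|x_n^2 - y_n^2 - \zeta_n| \le \gamma\delta + 2\kappa^{-1}\nu^{1-m}|e_{n+m}|.
$$
\end{lemm}
\begin{proof}
We have $|y_n| \le 2K\sd$.
Let $k$ be the least index in $(n, n+m)$ with $|y_k| \le 2K\sd$, and put $k = n+m$ if there is none.
Whatever the choice of $\ell$, property (R) gives $k - n \ge \ell$ for small $\delta$.

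For $n < j < k$ we have $|s_j| \ge |y_j| > |y_n|$.
So Proposition~\ref{p:product} and Lemma~\ref{l:comparison} give
\begin{equation}\label{e:critical product}
|s_{n+1} \cdots s_i| \ge \kappa\nu^{i-n}/2, \qquad n \le i < k.
\end{equation}
If $k = n+m$, it follows that the last term of~\eqref{e:telescope} has modulus at most $2\kappa^{-1}\nu^{1-m}|e_{n+m}|$.
If $k < n+m$, the smallest of $|y_n|, \ldots, |y_k|$ is at an endpoint, so
$$
|s_{n+1} \cdots s_{k-1}| \ge \kappa\nu^{k-n}/(8K\sd).
$$
In this case the last term has modulus at most $8K^2\kappa^{-1}\nu^{-\ell}\delta$.

By~\eqref{e:critical product} and (CE), the terms involving $\xi_i$ with $i \ge n + \ell$ contribute $O(\nu^{-\ell}\delta)$, both to~\eqref{e:telescope} and to $\zeta_n$.
Fix $\ell$ so that these contributions and $8K^2\kappa^{-1}\nu^{-\ell}\delta$ add up to at most $\gamma\delta/2$.
For $0 \le i < \ell$, the product $s_{n+1} \cdots s_{n+i}$ tends uniformly to $(f^i)'(a)$ as $\delta \to 0$.
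So for small $\delta$ the sums of the first $\ell$ terms of~\eqref{e:telescope} and of~$\zeta_n$ differ by at most $\gamma\delta/2$.
\end{proof}

\begin{lemm}\label{l:criterion}
Let $\gamma > 0$.
For small $\delta$, if $x_n^2 \ge \zeta_n + \gamma\delta$ for all $n < N$, then $T_{K_0\sd}(x,\xi) \ge N$.
\end{lemm}
\begin{proof}
Let $\ell$ be given by Lemma~\ref{l:passage} with $K = K_0$.
Call an index $n$ \emph{close} if $|x_n| \le K_0\sd$.
For small $\delta$, close indices are more than $\ell$ apart.
Put $N' = \max\{N, n_* + \ell\}$, where $n_*$ is the last close index less than $N$, and put $N' = N$ if there is none.
Every close index $n < N'$ then satisfies $n < N$ and $n \le N' - \ell$.

We check by descending induction that the backward shadow from time $N'$ is real.
Suppose that $y_{n+1}$ is real, so that $y_n^2$ is real.
If $n$ is not close, use~\eqref{e:stay real}.
If $n$ is close, Lemma~\ref{l:passage} with $m = N' - n$ gives $y_n^2 \ge x_n^2 - \zeta_n - \gamma\delta \ge 0$.
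\end{proof}

\section{Key Lemma.}\label{s:key}
Fix $\theta \in (0,1]$ and put $\tau = \theta\sd$.
In this section and the next one, constants may depend on $\theta$.
For $k \ge 0$ put
$$
\tau_k = \tau\Big(1 - \frac{1}{2(k+1)}\Big), \qquad b_k = b + \frac{\hb - b}{k+1},
$$
and for $n \ge 0$ put
$$
S_n = \{ x \in [-b_n, b_n] \mid |x_j| \ge \tau_{n-j} \text{ for } 0 \le j < n \}.
$$
These sets decrease with $n$.
The set $S_n$ contains every point of $I$ whose pseudo-orbit avoids $(-\tau, \tau)$ before time $n$.
The thresholds depend on $n$ in order to leave room for pull-backs.

For $x \in S_n$ and $j \le n$ put $D_{j,n}(x) = \prod_{i=j}^{n-1} 2|x_i|$, so that $D_{0,n} = |g_n'|$.

\begin{keylemma}
There is $C > 0$ such that the following hold for small $\delta$ and every $n \ge 0$.
\begin{enumerate}
\item[1.] For every $r \ge \tau/2$ we have $|\{ x \in S_n \mid |x_n| \le r \}| \le Cr$.
\item[2.] For every real $z$ with $|z| \le 2\sd/\theta$ we have
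$$
\sum_{x \in S_n, \ x_n = z} D_{0,n}(x)^{-1} \le C.
$$
\end{enumerate}
\end{keylemma}

The case $n = 0$ is trivial, so we assume $n \ge 1$.
The proof is in~\S\ref{ss:key proof}.

\subsection{Pull-backs along pseudo-orbits.}
Put $t_0 = (\hb - b)/4 < 1/4$ and
$$
S_n' = \{ x \in S_{n-1} \mid |x_{n-1}| \ge \tau/2 \} \supset S_n.
$$
If $x \in S_n'$ and $j < n$, then $x \in S_j$ and $|x_j| \ge \tau/2$.
For $x \in S_n$ put
$$
Q_n(x) = 1 + \sum_{j < n} \frac{(n-j+1)^2}{|x_j| \, D_{j,n}(x)}.
$$

\begin{lemm}\label{l:distortion}
Let $x \in S_n$ and $Q = Q_n(x)$.
There is an interval $W_x \subset S_n'$ containing $x$ that is mapped diffeomorphically by $g_n$ onto $[x_n - t_0/Q, x_n + t_0/Q]$.
For every $x' \in W_x$,
\begin{equation}\label{e:relative}
\sum_{j < n} (n-j+1)^2 \frac{|x_j' - x_j|}{|x_j|} \le 2Q|x_n' - x_n| \le 2t_0,
\end{equation}
and $|\ln (g_n'(x')/g_n'(x))| \le Q|x_n' - x_n|$.
\end{lemm}
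\begin{proof}
Write $D_{j,n} = D_{j,n}(x)$.
Given $x_n'$ with $d = |x_n' - x_n| \le t_0/Q$, we construct by descending induction points $x_j'$, of the same sign as $x_j$, such that $f(x_j') + \xi_j = x_{j+1}'$ and
\begin{equation}\label{e:backward}
|x_j' - x_j| \le 2d/D_{j,n}.
\end{equation}
Suppose this is done down to $j+1$.
Since $Q|x_j|D_{j,n} \ge 4$,
$$
|x_{j+1}' - x_{j+1}| \le 4d|x_j|/D_{j,n} \le t_0x_j^2.
$$
So $x_j'$ exists, and $|x_j' - x_j| \le 4d/D_{j,n}$.
It follows that $\sum_{i=j}^{n-1} |x_i' - x_i|/(2|x_i|) \le t_0/2$, and hence that $\prod_{i=j}^{n-1} |x_i + x_i'| \ge D_{j,n}/2$.
As $|x_j' - x_j|$ equals $d$ divided by this product, we obtain~\eqref{e:backward}.

The points $x_0'$ form the interval $W_x$.
Summing~\eqref{e:backward} gives~\eqref{e:relative}.
The distortion bound follows, because $g_n'(x')/g_n'(x) = \prod_{j<n} x_j'/x_j$.
Finally, with $k = n - j$, inequality~\eqref{e:relative} gives
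$$
|x_j'| \ge \tau_k - \frac{2t_0\tau}{(k+1)^2} \ge \tau_{k-1}
\quad \text{and} \quad
|x'| \le b_n + \frac{4t_0}{(n+1)^2} \le b_{n-1}.
$$
Thus $x' \in S_n'$.
\end{proof}

A point $x$ is determined by $x_n$ and by the signs of $x_0, \ldots, x_{n-1}$, and these signs are constant on $W_x$.
So for fixed $z$ the intervals $W_x$, with $x \in S_n$ and $x_n = z$, are pairwise disjoint.

\subsection{Good and bad pull-backs.}
Given $\sigma \in (0,1]$, we call a point $x \in S_n$ \emph{$\sigma$-good} if
$$
|x_j| \ge \sigma\nu^{-(n-j)/2}|x_n| \quad \text{for every } j < n,
$$
and \emph{$\sigma$-bad} otherwise.
Define $\alpha \in (1/2, 1)$ by $4^{1-\alpha} = \nu^{1/4}$, and for $x \in S_n'$ put
$$
G_n(x) = 1 + \sum_{j<n} \nu^{-(n-j)/5}|x_j|^{-\alpha}.
$$

\begin{lemm}\label{l:good}
For each $\sigma$ there is $C_\sigma > 0$ such that $Q_n(x) \le C_\sigma G_n(x)$ for every $\sigma$-good $x$.
Moreover, for every $z \in \R$ and $L \ge 0$,
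$$
\sum_{\substack{x \ \sigma\text{-good}, \ x_n = z \\ G_n(x) > L}} D_{0,n}(x)^{-1} \le C_\sigma \int_{S_n' \cap \{G_n > L/2\}} G_n \, dx.
$$
\end{lemm}
\begin{proof}
Let $x$ be $\sigma$-good, let $j < n$ and put $k = n - j$.
The smallest of $|x_j|, \ldots, |x_n|$ is at least $\sigma\nu^{-k/2}|x_n|$.
So Corollary~\ref{c:product} gives $D_{j,n} \ge \kappa_1\sigma\nu^{k/2}$.
On the other hand $D_{j,n} \le 4^k|x_j|$, so $|x_j|^{-1} \le 4^k/(\kappa_1\sigma)$.
Therefore
$$
\frac{1}{|x_j|D_{j,n}} \le (\kappa_1\sigma)^{\alpha-2} \, 4^{(1-\alpha)k}\nu^{-k/2}|x_j|^{-\alpha} = (\kappa_1\sigma)^{\alpha-2}\nu^{-k/4}|x_j|^{-\alpha}.
$$
This proves the first assertion.

By Lemma~\ref{l:distortion} we have $|W_x| \ge t_0/(Q_n(x)D_{0,n}(x))$, and $G_n \ge G_n(x)/2$ on $W_x$.
So $D_{0,n}(x)^{-1}$ is at most a constant times $\int_{W_x} G_n$.
Summing over the disjoint intervals $W_x \subset S_n'$ proves the second assertion.
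\end{proof}

\subsection{Proof of the Key Lemma.}\label{ss:key proof}
Put
$$
M = \sup_{n \ge 0, \ r \ge \tau/2} r^{-1} |\{ x \in S_n \mid |x_n| \le r \}|,
$$
so that $2 \le M \le 8/\tau$.
For $j < n$ and \emph{every} $s > 0$,
\begin{equation}\label{e:earlier}
|\{ x \in S_n' \mid |x_j| \le s \}| \le Ms,
\end{equation}
because this set is empty when $s < \tau/2$.

Let $1 \le p < 1/\alpha$.
Splitting the integral at $|x_j| = 1/M$, we obtain from~\eqref{e:earlier} that $\int_{S_n'} |x_j|^{-p\alpha}dx \le (4 + (1-p\alpha)^{-1})M^{p\alpha}$.
By Minkowski's inequality there is a constant $C(p)$ such that
\begin{equation}\label{e:moment}
\|G_n\|_{L^p(S_n')} \le C(p)M^\alpha.
\end{equation}
Applying~\eqref{e:earlier} with $s = \sigma\nu^{-(n-j)/2}r$ and summing over $j$, we also get for every $r > 0$,
\begin{equation}\label{e:bad}
|\{ x \in S_n \mid x \text{ is $\sigma$-bad and } |x_n| \le r \}| \le \frac{\sigma Mr}{\nu^{1/2} - 1}.
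\end{equation}

Take $\sigma = (\nu^{1/2} - 1)/2$.
Integrate the estimate of Lemma~\ref{l:good}, with $L = 0$, over $z \in [-r,r]$, and add~\eqref{e:bad}.
This gives
$$
M \le 2 + 2C_\sigma C(1) M^\alpha + M/2.
$$
Since $M$ is finite and $\alpha < 1$, the number $M$ is bounded independently of $\delta$ and $\xi$.
This proves part~1.

Every $x \in S_n$ with $|x_n| \le 2\sd/\theta$ is $(\theta^2/4)$-good.
So part~2 follows from Lemma~\ref{l:good} and~\eqref{e:moment}.
\qed

\section{The density at the critical point.}\label{s:density}
Let $(\rho_j)_{j \ge 0}$ be any sequence of radii in $[\theta\sd, \sd/\theta]$.
Put
$$
E_n = \{ x \in I \mid |x_j| \ge \rho_j \text{ for } 0 \le j < n \} \subset S_n,
\qquad
H_n(z) = \sum_{x \in E_n, \ x_n = z} D_{0,n}(x)^{-1}.
$$
Thus $H_n$ is the density of the image by $g_n$ of Lebesgue measure on $E_n$.
By the Key Lemma,
\begin{equation}\label{e:loss}
|E_n| - |E_{n+1}| = \int_{-\rho_n}^{\rho_n} H_n \, dz \le C\sd.
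\end{equation}
In this section limits are taken as $\delta \to 0$ and $n \to \infty$, with no relation between the two, unless stated otherwise.
They are uniform in $\xi$ and in the radii.

\begin{prop}\label{p:density}
The limit defining $h_0$ exists and belongs to $(0, +\infty)$.
Moreover, each of the following quantities tends to $0$:
$$
\sup_{|z| \le \sd/\theta} |H_n(z) - H_n(0)|,
\quad
H_{n+q}(0) - H_n(0),
\quad
\frac1q\sum_{i=0}^{q-1} H_{n+i}(0) - h_0|E_n|.
$$
\end{prop}

We first show that $H_n$ is nearly constant on short intervals.
The proposition is then deduced from~\eqref{e:mixing} in~\S\ref{ss:density proof}.

\subsection{Regularity of the density.}
For $L \ge 1$, let $H_n^L$ be the part of the sum defining $H_n$ that comes from points with $G_n > L$.

\begin{lemm}\label{l:tail}
As $L \to \infty$, the quantities
$$
\int H_n^L \, dz, \qquad \sup_{|z| \le \sd/\theta} H_n^L(z), \qquad \sup_{r > 0} \frac{1}{2r}\int_{-r}^r H_n^L \, dz
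$$
tend to $0$, uniformly in $n \ge 1$ and in small $\delta$.
\end{lemm}
\begin{proof}
By~\eqref{e:moment} with some $p > 1$, the integral of $G_n$ over $S_n' \cap \{G_n > L/2\}$ tends uniformly to $0$.
This settles the first quantity.
Together with Lemma~\ref{l:good} for $\sigma = \theta^2/4$, it settles the second.
For the third, the $\sigma$-bad points contribute $O(\sigma)$ by~\eqref{e:bad}.
For fixed $\sigma$, the contribution of the $\sigma$-good points tends to $0$ by Lemma~\ref{l:good}.
\end{proof}

\begin{lemm}\label{l:flat}
Given $L \ge 1$ and $\eta \in (0,1)$, there is $r_* > 0$ with the following property.
Let $\Delta$ be a compact interval with $0 < |\Delta| \le 2r_*$.
If $\delta$ is small and $n$ is large, depending on $L$, $\eta$ and $|\Delta|$, then there is $c \ge 0$ such that
$$
e^{-\eta}c \le H_n(z) \le e^\eta c + \eta + H_n^L(z) \quad \text{for every } z \in \Delta.
$$
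\end{lemm}
\begin{proof}
\partn{1}
If $x \in S_n$ and $G_n(x) \le L$, then $|x_j| \ge L^{-2}\nu^{-(n-j)/2}$ for every $j < n$.
So $x$ is $(2L^2)^{-1}$-good, and by Lemma~\ref{l:good} we have $Q_n(x) \le L'$ for a constant $L'$ depending on $L$.
Put $r_* = t_0\eta/(8L')$.

By Lemma~\ref{l:distortion}, each $x \in E_n$ with $G_n(x) \le L$ and $x_n \in \Delta$ lies in an interval $W \subset W_x$ that is mapped by $g_n$ onto $\Delta$ with distortion at most $e^\eta$.
Let $\mathcal{W}$ be the collection of these intervals.
Each is determined by its sequence of signs, so they are pairwise disjoint.
Call $W \in \mathcal{W}$ \emph{cut} if $W \not\subset E_n$.
Let $c|\Delta|$ be the total length of the intervals that are not cut, and $c'|\Delta|$ the total length of those that are.
Then
$$
e^{-\eta}c \le H_n \le e^\eta(c + c') + H_n^L \quad \text{on } \Delta.
$$

\partn{2}
It remains to show that $c' \to 0$.
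A cut interval $W$ meets both $E_n$ and its complement.
So it contains an endpoint of $I$, or a point $x'$ with $|x_j'| = \rho_j$ for some $j < n$.
There are at most two intervals of the first kind, and by~\eqref{e:relative} each has length at most $2(n+1)^{-2}$.
For an interval of the second kind, \eqref{e:relative} gives
$$
W \subset \big\{ x \in S_j \ \big| \ \big| |x_j| - \rho_j \big| \le 2\rho_j(n-j+1)^{-2} \big\}.
$$
By part~2 of the Key Lemma, this set has measure at most $C\sd(n-j+1)^{-2}$.
Summing over $j$, we obtain $c'|\Delta| = O(n^{-2} + \sd)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:density}.}\label{ss:density proof}
Put $A_n(r) = \int_{-r}^r H_n \, dz$.
Given $\eta \in (0,1)$, choose $L$ so that the three quantities in Lemma~\ref{l:tail} are at most $\eta$, and let $r_*$ be given by Lemma~\ref{l:flat}.
The constants $C$ below do not depend on $\eta$.

\partn{1}
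Fix $r \in (0, r_*]$ and apply Lemma~\ref{l:flat} to $\Delta = [-r,r]$.
By part~1 of the Key Lemma we have $c \le C$.
The average $A_n(r)/2r$ and the values $H_n(z)$, for $|z| \le \sd/\theta$, all belong to $[e^{-\eta}c, e^\eta c + 2\eta]$.
Hence
\begin{equation}\label{e:average}
\limsup \ \sup_{|z| \le \sd/\theta} |H_n(z) - A_n(r)/2r| \le C\eta.
\end{equation}

\partn{2}
We claim that for every fixed $r > 0$,
\begin{equation}\label{e:macroscopic}
A_{n+q}(r) - A_n(r) \to 0,
\qquad
\frac1q\sum_{i=0}^{q-1} A_{n+i}(r) - \mu([-r,r])|E_n| \to 0.
\end{equation}
Fix a finite partition of $\hI$ into intervals of length at most $2r_*$.
Let $\mathcal{K}$ be the set of non-negative functions that are constant on each of these intervals and have integral at most $4$.
By Lemma~\ref{l:flat}, for small $\delta$ and large $n$ the $L^1$ distance from $H_n$ to $\mathcal{K}$ is at most $C\eta$.
The set $\mathcal{K}$ is bounded in a finite dimensional space.
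So there is $m$ for which both expressions in~\eqref{e:mixing} are within $\eta$ of their limits, for every $\varphi \in \mathcal{K}$.

Choose $\varphi \in \mathcal{K}$ with $\|H_{n-m} - \varphi\|_1 \le C\eta$, and let $0 \le i \le q$.
We pass from
$$
A_{n+i}(r) = |\{ x \in E_{n+i} \mid |x_{n+i}| \le r \}|
$$
to $p_{m+i}(\varphi)$ in three steps.
Replacing $E_{n+i}$ by $E_{n-m}$ costs at most $C(m+q)\sd$, by~\eqref{e:loss}.
Replacing the density $H_{n-m}$ of $x_{n-m}$ by $\varphi$ costs at most $C\eta$.
Replacing $x_{n+i}$ by $f^{m+i}(x_{n-m})$ only affects points whose image by $f^{m+i}$ is within $4^{m+q}\delta$ of $\pm r$.
The integral of $\varphi$ over these points tends to $0$ with $\delta$, uniformly on $\mathcal{K}$.
As $\eta$ is arbitrary, this proves~\eqref{e:macroscopic}.

\partn{3}
By~\eqref{e:average} and~\eqref{e:macroscopic}, the first two quantities in the proposition tend to~$0$.
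Moreover, for every $r \in (0, r_*]$,
\begin{equation}\label{e:cauchy}
\limsup \Big| \frac1q\sum_{i=0}^{q-1} H_{n+i}(0) - \frac{\mu([-r,r])}{2r}|E_n| \Big| \le C\eta.
\end{equation}
For $n = \lfloor \delta^{-1/4} \rfloor$ we have $|E_n| \to |I|$, by~\eqref{e:loss}.
So~\eqref{e:cauchy} shows that the oscillation of $\mu([-r,r])/2r$ over $(0, r_*]$ is $O(\eta)$.
Therefore $h_0$ exists and is finite, and it is positive by~\S\ref{ss:acip}.
The last assertion now follows from~\eqref{e:cauchy}.
\qed

\section{The shadowing time.}\label{s:proofs}
\subsection{Proof of Theorem~\ref{t:law}.}
Put $r = C_2\delta/\e$, so that $r \ge 2K_0\sd$.
If $T_\e(x,\xi) < N$, then by Lemma~\ref{l:far} there is $n < N$ with $|x_n| < r$.
For the least such $n$, the point $x$ belongs to the set $S_n$ defined with $\theta = 1$.
By part~1 of the Key Lemma, the set of all these points has measure at most $CNr$.
\qed

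\subsection{Proof of Theorems~\ref{t:formula} and~\ref{t:exponential}.}
Fix $K \ge K_0$, $t > 0$ and $\gamma \in (0,1)$.
We apply~\S\ref{s:density} with
$$
\rho_n = \sqrt{\zeta_n^+ + \gamma\delta}, \qquad \theta = \min\{\sqrt\gamma, 1/K_0\}.
$$
These radii are admissible by~\eqref{e:K0}.
Below $N \le t/\sd$, and $o(1)$ refers to $\delta \to 0$ with $\gamma$ fixed, uniformly in $N$.
By~\eqref{e:loss} and Proposition~\ref{p:density},
\begin{equation}\label{e:balance}
|E_N| = |I| - 2\sum_{n < N} \rho_nH_n(0) + o(1).
\end{equation}

\partn{1}
We show that for a constant $C_3$ independent of $\gamma$,
\begin{equation}\label{e:sandwich}
|E_N| \le |\{ x \in I \mid T_{K\sd}(x,\xi) \ge N \}| \le |E_N| + C_3t\sqrt\gamma + o(1).
\end{equation}
The first inequality follows from Lemma~\ref{l:criterion}.

For the second, put $m = \lceil (\ln\delta)^2 \rceil$.
By~\eqref{e:loss}, the sets $E_n \setminus E_{n+1}$ with $n < m$ or $N - m < n < N$ have total measure $o(1)$.
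Let $m \le n \le N - m$, and let $x \in E_n \setminus E_{n+1}$ satisfy $T_{K\sd}(x,\xi) \ge N$.
Then $|x_n| < \rho_n \le K\sd$, and a real shadowing orbit $(y_j)$ lies in $\hI \subset J$.
Since $\nu^{-m} = o(\sd)$, Lemma~\ref{l:passage}, applied with $\gamma/2$, gives $x_n^2 \ge y_n^2 + \zeta_n - \gamma\delta$ for small $\delta$.
As $y_n$ is real,
$$
\zeta_n - \gamma\delta \le x_n^2 < \zeta_n^+ + \gamma\delta.
$$
This confines $x_n$ to a subset of $[-\rho_n, \rho_n]$ of measure at most $2\sqrt{2\gamma\delta}$.
By Proposition~\ref{p:density}, for small $\delta$ we have $H_n \le qh_0|I| + 1$ on this set.
Summing over $n$ proves~\eqref{e:sandwich}.

\partn{2}
Suppose that $\mu$ is mixing, so that $q = 1$.
By Proposition~\ref{p:density}, equation~\eqref{e:balance} becomes
$$
|E_N| = |I| - 2h_0\sum_{n<N} \rho_n|E_n| + o(1).
$$
The sum of the $\rho_n$ is at most $K_0t$, and each of them is $O(\sd)$.
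So the discrete Gronwall inequality gives
$$
|E_N| = |I|\prod_{n<N}(1 - 2h_0\rho_n) + o(1) = |I|\exp\Big(-2h_0\sum_{n<N}\rho_n\Big) + o(1).
$$
We also have $0 \le \rho_n - \sqrt{\zeta_n^+} \le \sqrt{\gamma\delta}$, and all the estimates so far are uniform in~$\xi$.
Theorem~\ref{t:formula} follows from~\eqref{e:sandwich}, letting first $\delta \to 0$ and then $\gamma \to 0$.

\partn{3}
Now let $q$ be arbitrary and $\xi = \delta\omega$.
The random variables $Y_n = \rho_n/\sd$ are bounded and do not depend on $\delta$.
We have $Y_0 = \sqrt{Z^+ + \gamma}$, and $Y_n$ is obtained from $Y_0$ by shifting $\omega$.
Put $\overline{Y} = \E Y_0$.
We claim that almost surely
\begin{equation}\label{e:averaging}
\max_{N \le t/\sd} \Big| \sd\sum_{n<N}(Y_n - \overline{Y})H_n(0) \Big| \to 0 \quad \text{as } \delta \to 0.
\end{equation}
Fix $p \ge 1$ and group the indices into the blocks $\{ i + q(pk + j) \mid 0 \le j < p \}$, where $0 \le i < q$ and $k \ge 0$.
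The numbers $H_n(0)$ are bounded, by the Key Lemma.
By Proposition~\ref{p:density}, their oscillation on a block tends to $0$ as $\delta \to 0$ and $k \to \infty$.
Every power of the shift is ergodic.
So by Birkhoff's theorem, almost surely the upper limit of the expression in~\eqref{e:averaging} is at most
$$
Ct \, \E\Big| \frac1p\sum_{j<p}(Y_{qj} - \overline{Y}) \Big|.
$$
This tends to $0$ as $p \to \infty$, which proves~\eqref{e:averaging}.
The exceptional set of $\omega$ does not depend on $t$ or $K$.

From~\eqref{e:balance}, \eqref{e:averaging} and the last assertion of Proposition~\ref{p:density} we obtain
$$
|E_N| = |I| - 2h_0\overline{Y}\sd\sum_{n<N}|E_n| + o(1).
$$
As in part~2, it follows that $|E_N| = |I|\exp(-2h_0\overline{Y}N\sd) + o(1)$.
Let $\gamma \to 0$ along a sequence.
Then $2h_0\overline{Y} \to \Gamma$, and since $t$ is arbitrary, \eqref{e:sandwich} gives Theorem~\ref{t:exponential}.
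\qed

\subsection{Proof of Theorem~\ref{t:forever}.}
For part~1, take an accumulation point, as $N \to \infty$, of the initial points of the backward shadows from time $N$, and use Proposition~\ref{p:shadow}.

For part~2 we use a theorem of Levin~\cite{Lev}: if for a real quadratic map the series
$$
\Sigma = \sum_{k \ge 0} \frac{1}{(f^k)'(a)}
$$
converges absolutely, then $\Sigma > 0$.
Put $L = K_0^2/\Sigma$.
A $\delta$-pseudo-orbit of $x \mapsto a - L\delta - x^2$ is a pseudo-orbit of $f$ with errors $\xi_n = \xi_n' - L\delta$, where $|\xi_n'| \le \delta$.
These errors have size $\delta' = (L+1)\delta$, and by~\eqref{e:K0},
$$
\zeta_n \le (K_0^2 - 1)\delta - L\Sigma\delta = -\delta'/(L+1).
$$
So Lemma~\ref{l:criterion} applies for every $N$, with $\delta'$ in place of $\delta$ and $\gamma = 1/(L+1)$.
Letting $N \to \infty$, we obtain by compactness a real orbit of $f$ that stays within $K_0\sqrt{(L+1)\delta}$ of the pseudo-orbit for all time.
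\qed

\end{document}
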